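\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Two-sided Twisted Tensor Product and\\ Rational Homotopy Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If two commutative dg algebras $A$ and $A'$ have isomorphic cohomology
$C_\infty$-algebras, then both embed by weak equivalences in one explicit
commutative dg algebra $A\otimes C\otimes A'$, where $C$ is a bar
construction. This gives a short proof, without Koszul duality, of
Kadeishvili's theorem that the cohomology $C_\infty$-algebra is a complete
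rational homotopy invariant.
\end{abstract}

\section{INTRODUCTION}

The cup product on $H^*(X,\Q)$ is the first in a sequence of operations
$m_2,m_3,\dots$ which form a $C_\infty$-algebra. The cup product alone
loses information about $X$, and the higher operations restore it.
Kadeishvili \cite[Theorem 7]{Kad09} proved that two 1-connected spaces are
rationally homotopy equivalent exactly when their cohomology
$C_\infty$-algebras are isomorphic. The spaces are understood to have
finite rational Betti numbers. This hypothesis is tacit in \cite{Kad09},
and an example in Section \ref{class} shows that it cannot be dropped.

By Sullivan's theory the theorem is a statement about commutative dg
algebras (cdga's). The main difficulty is to turn a $C_\infty$-isomorphism
into strictly multiplicative maps. The following approaches are known:

(i) Kadeishvili \cite{Kad09} passes to the Lie coalgebra of
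indecomposables of the bar construction and returns by the
Chevalley--Eilenberg functor, quoting the fact that this gives a
resolution ${\cal A}\Gamma A\to A$;

(ii) Berglund and Stoll \cite[Lecture 1]{BS} give a concise operadic
proof. It uses the perturbation lemma with symmetrized homotopies and the
bar--cobar resolution of \cite[Chapter 11]{LV};

(iii) After dualizing, the $C_\infty$-algebra can be identified with the
minimal Lie model of Quillen's theory \cite{Qui}, see \cite{Hain},
\cite{BS}.

Each of these rests on the Koszul duality between commutative and Lie
algebras. The purpose of this paper is to remove that step. If $A$ and
$A'$ have isomorphic cohomology $C_\infty$-algebras, then one bar
construction $C$ has twisting cochains to both of them. We form the
two-sided twisted tensor product and the two inclusions
$$
A\longrightarrow A\otimes C\otimes A'\longleftarrow A'.
$$
Give $C$ the shuffle product. The $C_\infty$ condition then makes the
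twisted differential a derivation, so these are maps of cdga's. They are
weak equivalences because their cokernels are built from acyclic mapping
cones. This is the whole argument, and it occupies Section \ref{two}. It
imitates the comparison of two universal $G$-bundles $E\to X$, $E'\to X'$
by means of $X\leftarrow (E\times E')/G\to X'$.

We also prove the existence and invariance of the cohomology
$C_\infty$-algebra, which are quoted in \cite{Kad09}. Each takes one
induction on word length. So, beyond the basic properties of the tensor
coalgebra, the only result assumed is Sullivan's theorem. No Lie
coalgebras, cobar constructions, operads, Poincar\'e--Birkhoff--Witt
theorem, perturbation lemma or spectral sequences are used.

The ingredients are classical. Twisted tensor products are due to Brown
\cite{Brown}; for the algebraic theory see \cite{HMS},
\cite[Chapter 2]{LV}. The multiplicativity of the one-sided twisted tensor
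product for commutative algebras goes back to Prout\'e \cite{Pro}, see
\cite[Section 7]{KS}. The results of Section \ref{hom} are known
\cite{Kad09}, \cite{Markl}, \cite{CG}, \cite{HL}. The first induction
there is that of Chen \cite{Chen}, Kadeishvili \cite{Kad80} and Gugenheim
\cite{Gug}, see \cite{Hue}. The second uses Berikashvili's gauge
equivalence of twisting cochains, see \cite{HueD}, in the spirit of the
uniqueness theory for Chen's connections \cite{Hain}. Our contribution is
the use of $A\otimes C\otimes A'$ in place of the bar--cobar resolution,
which we have not met in the literature.

\section{$C_\infty$-algebras}

The ground field is $\Q$. The Koszul sign rule applies throughout, and
brackets are graded commutators. A cdga is unital and nonnegatively
graded, with differential $d$ of degree $1$; it is {\it connected} if
$H^0=\Q$. A {\it weak equivalence} is a cdga map which is bijective on
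cohomology. Two cdga's are {\it weakly equivalent} if a zigzag of such
maps joins them.

\subsection{Tensor coalgebra}

For a $\mathbb Z$-graded space $V$ let $C=T^c(V)=\bigoplus_{n\ge0}C_n$,
where $C_n=V^{\otimes n}$ is spanned by the words of {\it length} $n$.
Write $\Delta$ for deconcatenation, $\eps$ for the counit and
$\pi:C\to C_1=V$ for the projection. The shuffle product $\mu$ makes $C$ a
commutative bialgebra.

Call a linear map $\alpha$ defined on $C$ {\it primitive} if
\begin{equation}\label{prim}
\alpha\mu=\alpha\otimes\eps+\eps\otimes\alpha .
\end{equation}
This says that $\alpha$ vanishes on $1$ and on all shuffle products of two
nonempty words. For example $\pi$ is primitive. We write $\alpha_n$ for the
restriction of $\alpha$ to $C_n$, extended by zero. A map is primitive if
and only if all these components are, and it remains primitive when
followed by any linear map.

Recall that $C$ is cofree. Let $B$ be a tensor coalgebra or a tensor
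product of two such. A coalgebra map $F:B\to C$ (always with $F(1)=1$) is
determined by $\pi F$. A {\it coderivation along $F$}, that is, a map $K$
with $\Delta K=(K\otimes F+F\otimes K)\Delta$, satisfies $\eps K=0$ and is
determined by $\pi K$. Both projections may be prescribed freely in
positive length. For such a $K$ on a tensor coalgebra $C'$ we have
\begin{equation}\label{first}
K(C'_{<n})=0\quad\Longrightarrow\quad K(C'_n)\subset V,
\end{equation}
since then $\Delta Kx=Kx\otimes1+1\otimes Kx$ for $x\in C'_n$.

\begin{proposition}\label{mult}
A coalgebra map $F:C'\to C$ with $\pi F$ primitive preserves the shuffle
product. A coderivation $b$ of $C$ with $\pi b$ primitive is a derivation
of the shuffle product.
\end{proposition}
\pf By (\ref{prim}) the coalgebra maps $F\mu$ and $\mu(F\otimes F)$ have
the same projection $\pi F\otimes\eps+\eps\otimes\pi F$, so they are equal.
Likewise $b\mu$ and $\mu(b\otimes1+1\otimes b)$ are coderivations along
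$\mu$ with the same projection $\pi b\otimes\eps+\eps\otimes\pi b$. \epf

\subsection{Bar construction}

We use the definitions of \cite{Kad09}, written on the bar construction.
As there, no condition on units is imposed.

\begin{definition}
Let $M$ be a graded space, $V^k=M^{k+1}$ and $C=T^c(V)$. A minimal
$C_\infty$-algebra structure on $M$ is a coderivation $b$ of $C$ of degree
$1$ such that $b^2=0$ and $\beta=\pi b$ is primitive with $\beta_1=0$. The
pair $(C,b)$ is its bar construction. A morphism is a coalgebra map $F$ of
bar constructions which commutes with the differentials and has $\pi F$
primitive.
\end{definition}

Up to suspension, $\beta_n$ is the operation $m_n$, and the maps
$F_n=(\pi F)_n$ are the components of the morphism. We shall often use that
{\it $b$ strictly lowers length}.

A morphism $F$ does not raise length, and it induces $F_1^{\otimes n}$ on
words of length $n$ modulo shorter ones. Hence $F$ is bijective if and only
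if $F_1$ is. The inverse is then multiplicative, so it is again a morphism.

\subsection{Twisting cochains}

Let $A$ be a cdga with product $\mu_A$. The graded space $\Hom(C,A)$ is an
algebra under $\alpha*\gamma=\mu_A(\alpha\otimes\gamma)\Delta$. Any
coderivation $b$ of degree $1$ gives a derivation $\delta$ of this algebra:
$$
\delta(\alpha)=d\alpha-(-1)^{|\alpha|}\alpha b,\qquad
\delta^2(\alpha)=-\alpha b^2 .
$$

\begin{proposition}\label{closed}
Let $b$ and $F$ be as in Proposition \ref{mult}. If
$\alpha,\gamma:C\to A$ are primitive, then so are $\alpha b$, $\alpha F$
and $[\alpha,\gamma]$.
\end{proposition}
\pf The first two claims follow from Proposition \ref{mult} and
(\ref{prim}). Sending $\alpha$ to $\alpha\mu$, to $\alpha\otimes\eps$ or to
$\eps\otimes\alpha$ gives three algebra maps
$\Hom(C,A)\to\Hom(C\otimes C,A)$. The images of the last two commute,
because $A$ is commutative. Therefore
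$$
[\alpha,\gamma]\mu
=[\alpha\otimes\eps+\eps\otimes\alpha,\ \gamma\otimes\eps+\eps\otimes\gamma]
=[\alpha,\gamma]\otimes\eps+\eps\otimes[\alpha,\gamma].
$$
\epf

Now let $(C,b)$ be the bar construction of a minimal $C_\infty$-algebra
$M$. A $C_\infty$-morphism from $M$ to the cdga $A$ is, up to suspension,
a {\it primitive twisting cochain}: a primitive map $\tau:C\to A$ of degree
$1$ with
\begin{equation}\label{tw}
d\tau+\tau b+\tau*\tau=0 .
\end{equation}
In length one this says $d\tau_1=0$, so $\tau_1$ induces a map
$\tau^*:M\to H(A)$ of degree $0$.

\begin{proposition}\label{gauge}
Let $\sigma:C\to A$ be a primitive twisting cochain. Let $\eta:C\to A$ be a
primitive map of degree $0$ which vanishes on $C_{<n}$, $n\ge1$. Then some
primitive twisting cochain equals $\sigma-d\eta$ on $C_{\le n}$.
\end{proposition}
\pf Let $\Hom(C,A)$ act on itself by left multiplication. Equation
(\ref{tw}) for $\sigma$ says that the operator $\delta+\sigma$ has square
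zero. The same then holds for its conjugate
$e^{\eta}(\delta+\sigma)e^{-\eta}=\delta+\tilde\sigma$, where
$$
\tilde\sigma=\sigma+\sum_{k\ge1}\frac1{k!}\,
\mathrm{ad}_\eta^{\,k-1}\bigl([\eta,\sigma]-\delta(\eta)\bigr).
$$
The series are finite on each word, and $\tilde\sigma$ is primitive by
Proposition \ref{closed}. On $C_{\le n}$ all the brackets in this formula
vanish, and so does $\eta b$. \epf

\section{$C_\infty$-algebra structure in cohomology}\label{hom}

\begin{definition}
A model of a cdga $A$ is a minimal $C_\infty$-algebra structure $(C,b)$ on
$H(A)$ together with a primitive twisting cochain $\tau:C\to A$ such that
$\tau^*=\id$. With this structure $H(A)$ is called a cohomology
$C_\infty$-algebra of $A$.
\end{definition}

This is the structure considered in \cite[Section 7]{Kad09}. Equation
(\ref{tw}) in length two says that $m_2$ is the product of $H(A)$.

The map $\tau_1:V\to A$ chooses a cocycle in each class. Given such a
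choice, let $Z\subset A$ be the space of cocycles and let $p:Z\to V$ send a
cocycle to its class. Then for some linear $h:Z\to A$ of degree $-1$ we
have
\begin{equation}\label{split}
p\tau_1=\id_V,\qquad pd=0,\qquad \tau_1p+dh=\id_Z .
\end{equation}

\begin{theorem}\label{exist}
Every cdga $A$ has a model.
\end{theorem}
\pf Choose $\tau_1$ and put $\beta_1=0$. Let $n\ge2$, and suppose that
primitive $\beta_k,\tau_k$ have been chosen for $k<n$. Form $b$ and $\tau$
with all later components equal to zero, and put
$R=\delta(\tau)+\tau*\tau$. The inductive hypothesis, clear for $n=2$, is
that $R$ and $b^2$ vanish on $C_{<n}$. We have
$$
\delta(R)=-\tau b^2+R*\tau-\tau*R .
$$
On $C_n$ the terms $Rb$, $R*\tau$ and $\tau*R$ vanish, and the coderivation
$b^2$ takes values in $V$ by (\ref{first}). Thus $dR=-\tau_1b^2$ on $C_n$.
Applying $p$ gives $b^2=0$ on $C_n$, and hence $dR=0$ on $C_n$.

Since $\tau*\tau=\frac12[\tau,\tau]$, the map $R$ is primitive by
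Proposition \ref{closed}. So are
$$
\beta_n=-pR_n,\qquad \tau_n=-hR_n .
$$
Inserting these components changes nothing on $C_{<n}$. On $C_n$ it leaves
$b^2$ unchanged, and it adds $\tau_1\beta_n+d\tau_n=-R_n$ to $R$. Now $R$
and $b^2$ vanish on $C_{\le n}$. \epf

\begin{theorem}\label{lift}
Let $\psi:A'\to A$ be a cdga map, and let $(C',b',\tau')$ and $(C,b,\tau)$
be any models of $A'$ and $A$. Then there is a morphism $F:C'\to C$ with
$F_1=\psi^*$.
\end{theorem}
\pf We construct primitive components $F_n$ one at a time, adjusting along
the way a primitive twisting cochain $\sigma:C'\to A$. Initially
$\sigma=\psi\tau'$. At stage $n\ge1$ let $F$ be the coalgebra map with
components $F_1,\dots,F_{n-1},0,\dots$, and put $K=bF-Fb'$, a coderivation
along $F$. The inductive hypothesis, clear for $n=1$, is that
$\sigma-\tau F$ and $K$ vanish on $C'_{<n}$. By (\ref{tw}),
$$
d\sigma+\sigma b'+\sigma*\sigma=0,\qquad
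d\tau F+\tau bF+(\tau F)*(\tau F)=0 .
$$
On $C'_n$ the two quadratic terms agree, and $\sigma b'=\tau Fb'$.
Subtracting and using (\ref{first}), we get $d(\sigma-\tau F)=\tau_1K$ on
$C'_n$. Applying $p$ gives $K=0$ on $C'_n$. Hence the primitive map
$z=(\sigma-\tau F)_n$ takes values in $Z$.

Put $F_n=pz$. This leaves $K$ unchanged on $C'_{\le n}$, and by
(\ref{split}) we now have $\sigma-\tau F=dhz$ there. Proposition
\ref{gauge} with $\eta=hz$ replaces $\sigma$ by a primitive twisting
cochain equal to $\tau F$ on $C'_{\le n}$. This completes the induction.
Its first step gives $F_1=p\psi\tau'_1=\psi^*$. \epf

If $\psi$ is a weak equivalence, for instance the identity, then $F$ is an
isomorphism. So we have

\begin{corollary}\label{inv}
Up to isomorphism, the cohomology $C_\infty$-algebra of $A$ is independent
of the model and depends only on the weak equivalence class of $A$.
\end{corollary}

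\section{Two-sided twisted tensor product}\label{two}

Let $(C,b)$, $C=T^c(V)$, be the bar construction of a minimal
$C_\infty$-algebra $M$ concentrated in positive degrees. Then $C$ is
nonnegatively graded. Let $\tau:C\to A$ and $\sigma:C\to A'$ be primitive
twisting cochains to connected cdga's. Consider the tensor product of
commutative dg algebras
$$
D=A\otimes C\otimes A',
$$
and call its differential $d_0$. For $\alpha:C\to A$ and $\gamma:C\to A'$
define operators on $D$ by
\begin{align*}
l_\alpha&=(\mu_A\otimes1\otimes1)(1\otimes\alpha\otimes1\otimes1)
(1\otimes\Delta\otimes1),\\
r_\gamma&=(1\otimes1\otimes\mu_{A'})(1\otimes1\otimes\gamma\otimes1)
(1\otimes\Delta\otimes1).
\end{align*}
Thus $l_\alpha$ moves an initial segment of a word into $A$, and $r_\gamma$
moves a final segment into $A'$. We keep the product of $D$ and change its
differential to
$$
\partial=d_0-l_\tau+r_\sigma .
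$$

\begin{theorem}\label{main}
{\rm (a)} $(D,\partial)$ is a cdga, and the inclusions $i:A\to D$ and
$j:A'\to D$ are cdga maps.

{\rm (b)} If $\sigma^*:M\to H^{>0}(A')$ is bijective, then $i$ is a weak
equivalence. If $\tau^*:M\to H^{>0}(A)$ is bijective, then $j$ is a weak
equivalence.
\end{theorem}
\pf (a) Equation (\ref{prim}) says that $\tau$ is a derivation along the
algebra map $\eps:C\to\Q\subset A$. The maps $\Delta$ and $\mu_A$ are
algebra maps, the latter because $A$ is commutative. Hence $l_\tau$ is a
derivation along $l_\eps=\id_D$. The same applies to $r_\sigma$, so
$\partial$ is a derivation.

The maps $\Delta,\mu_A,\mu_{A'}$ are (co)associative chain maps, so
\begin{gather*}
[d_0,l_\tau]=l_{\delta(\tau)},\qquad [d_0,r_\sigma]=r_{\delta(\sigma)},\\
l_\tau^2=-l_{\tau*\tau},\qquad r_\sigma^2=r_{\sigma*\sigma},\qquad
[l_\tau,r_\sigma]=0 .
\end{gather*}
The minus sign comes from
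$(1\otimes\tau)(\tau\otimes1)=-\tau\otimes\tau$. By (\ref{tw}),
$$
\partial^2=-l_{\delta(\tau)+\tau*\tau}+r_{\delta(\sigma)+\sigma*\sigma}=0 .
$$
Since $b$, $\tau$ and $\sigma$ vanish on the empty word, $i$ and $j$ are
chain maps.

(b) Suppose that $\sigma^*$ is bijective. Then $\sigma_1:V\to A'/\Q$ is
bijective on cohomology, so its mapping cone
$$
N=V\oplus A'/\Q,\qquad d(v,a')=(0,\ \sigma_1v+da'),
$$
is acyclic. Filter $D$ by
$$
D_n=(A\otimes C_{<n}\otimes A')\oplus(A\otimes C_n\otimes\Q),\qquad n\ge0.
$$
Then $D_0=i(A)$ and $\bigcup D_n=D$. The differentials of $A$ and $A'$
preserve $D_n$. All other terms of $\partial$ shorten the word, and they
send $D_n$ into $D_{n-1}$ with one exception. This is $r_{\sigma_1}$, which
sends $A\otimes C_n\otimes\Q$ into $A\otimes C_{n-1}\otimes A'\subset D_n$
by applying $\sigma_1$ to the last letter. So each $D_n$ is a subcomplex.
Writing $C_n=C_{n-1}\otimes V$, we obtain an isomorphism of complexes
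$$
D_n/D_{n-1}\cong A\otimes C_{n-1}\otimes N,\qquad n\ge1,
$$
where $C_{n-1}$ has zero differential. The right side is acyclic because
$N$ is. Hence every inclusion $D_0\subset D_n$ is bijective on cohomology,
and so is $D_0\subset D$.

For $j$ use the mirror filtration
$(A\otimes C_{<n}\otimes A')\oplus(\Q\otimes C_n\otimes A')$ and the cone
of $-\tau_1:V\to A/\Q$. \epf

\begin{theorem}\label{alg}
Connected cdga's $A$ and $A'$ are weakly equivalent if and only if their
cohomology $C_\infty$-algebras are isomorphic.
\end{theorem}
\pf One direction is Corollary \ref{inv}. For the other, let $(C,b,\tau)$
and $(C',b',\tau')$ be models and let $F:C\to C'$ be an isomorphism. Then
$\sigma=\tau'F:C\to A'$ is a primitive twisting cochain, and
$\sigma^*=F_1$ is bijective.

It remains to discard $H^0(A)=V^{-1}$. The sub-bialgebra
$\bar C=T^c(V^{\ge0})$ of $C$ is nonnegatively graded and $\pi b$ has
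degree $1$, so $\pi b(\bar C)\subset V^{\ge0}$. Thus $b$ preserves
$\bar C$, which becomes the bar construction of a minimal
$C_\infty$-algebra on $H^{>0}(A)$. Theorem \ref{main}, applied to the
restrictions of $\tau$ and $\sigma$, gives weak equivalences
$$
A\longrightarrow A\otimes\bar C\otimes A'\longleftarrow A' .
$$
\epf

\section{Applications in Rational Homotopy Theory}

\subsection{Rational homotopy types}\label{class}

Let $A(X)$ be Sullivan's cdga of polynomial forms on a space $X$. Its
cohomology is naturally $H^*(X,\Q)$, and its cohomology $C_\infty$-algebra
is by definition that of $X$. We say that $X$ has {\it finite type} if all
its rational Betti numbers are finite.

We use Sullivan's theorem (\cite{Sul}, \cite[\S9]{BG},
\cite[\S17]{FHT}): {\it two 1-connected spaces $X$, $X'$ of finite type are
rationally homotopy equivalent if and only if $A(X)$ and $A(X')$ are weakly
equivalent.}

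\begin{theorem}[Kadeishvili]\label{kad}
Two 1-connected spaces $X$, $X'$ of finite type have the same rational
homotopy type exactly when there is a $C_\infty$-isomorphism
$$
(H^*(X,\Q),\{m_n\})\cong(H^*(X',\Q),\{m'_n\}).
$$
\end{theorem}
\pf Apply Theorem \ref{alg} to $A(X)$ and $A(X')$. \epf

Theorem \ref{alg} needs neither $H^1=0$ nor finite type. These hypotheses
enter only through Sullivan's theorem.

\medskip
\noindent{\bf Example.} Theorem \ref{kad} is false without finite type. Let
$W$ be $\Q(t)$ or $\Q(t)^2$, and let $\{w_k\}$ be a basis of $W$ over $\Q$.
To the wedge $S^3_x\vee S^3_y\vee\bigvee_kS^4_{w_k}$ attach one $7$-cell
for each $k$, along a nonzero integral multiple of the sum of Whitehead
products $[x,w_k]+[y,tw_k]$. Call the result $X_W$. We may identify its
rational $H_4$ and $H_7$ with $W$ in such a way that the classes dual to
$x$ and $y$ act by cap product $H_7\to H_4$ as $1$ and $t$.

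Consider the ring of pairs of endomorphisms of $H_7$ and $H_4$ which
commute with all cap products by $H^3$. It is a rational homotopy
invariant, and it equals $\mathrm{End}_{\Q(t)}(W)$. It is commutative for
only one of the two spaces, so they are not rationally equivalent.

On the other hand, the algebra $H=H^*(X_W,\Q)$ depends only on the
$\Q(t)$-vector space $\Hom_\Q(W,\Q)$, whose dimension is the continuum in
both cases. For $n\ge3$ the operation $m_n$ sends classes of positive
degree to degrees $\ge2n+2\ge8$, where $H$ is zero. So the inclusion
$H^{>0}\to H$, extended by zero, is a primitive twisting cochain from
$\bar C$ to the cdga $(H,0)$. By Theorem \ref{main} both cdga's $A(X_W)$
are weakly equivalent to $(H,0)$. By Corollary \ref{inv} their cohomology
$C_\infty$-algebras are isomorphic.

\subsection{Formality}

For a cdga $(H,0)$ with zero differential, the construction of Theorem
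\ref{exist} with $h=0$ gives $m_n=0$ for $n\ge3$. Taking $A'=(H,0)$ in
Theorem \ref{alg}, we recover the formality criterion of \cite{Kad09}.

\begin{corollary}
A 1-connected space $X$ is formal exactly when its cohomology
$C_\infty$-algebra is isomorphic to $(H^*(X,\Q),m_2)$ with all higher
operations zero.
\end{corollary}

\subsection{Realization of maps}

The same cdga $D$ gives the realization theorem of \cite{Kad09}. Here we
need Sullivan's theorem for maps \cite[\S9]{BG}: if $X$ and $Y$ are
1-connected rational CW complexes of finite type, then every morphism
$A(X)\to A(Y)$ in the category of cdga's with weak equivalences inverted
comes from a map $Y\to X$.

\begin{corollary}
For such $X$ and $Y$, an algebra map $G:H^*(X,\Q)\to H^*(Y,\Q)$ is induced
by a map $Y\to X$ exactly when $G=F_1$ for some morphism $F$ of cohomology
$C_\infty$-algebras.
\end{corollary}
\pf Necessity is Theorem \ref{lift}. Conversely, given $F$, form
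$\sigma=\tau'F$ and $D=A(X)\otimes\bar C\otimes A(Y)$ as in the proof of
Theorem \ref{alg}. Since $\tau^*=\id$, the map $j$ is a weak equivalence.
For a word $v$ of length one,
$$
\partial(1\otimes v\otimes1)=j\sigma(v)-i\tau(v),
$$
so $i^*=j^*G$. Thus the morphism $j^{-1}i$ induces $G$. \epf

\end{document}
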